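# Four slices suffice: sharp uniqueness thresholds for PARAFAC2, DEDICOM and ParaTuck decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known uniqueness theorems for the PARAFAC2, DEDICOM and ParaTuck-2 tensor decompositions require a number of slices that grows as the fourth power of the rank. Simulations from the 1990s suggested that four slices suffice for PARAFAC2. We prove this for every rank up to the number of rows, and show that four is optimal. The exact threshold is three for DEDICOM, and four for square ParaTuck-2 of rank at least six. We also prove near-optimal thresholds for rectangular ParaTuck-2, for wide ParaTuck decompositions of any depth, and for PARAFAC2 with more components than rows. Finally, we give a polynomial-time algebraic algorithm that needs only quadratically many slices.

## 1. Models and results

Each model factors the slices $T_1,\dots,T_K$ of a tensor into shared matrices and diagonal *weights* $D_k,E_k,D_{\ell k}$.

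- **PARAFAC2:** $T_k=AD_kFD_kA^\top$, with $A$ of size $n\times R$ and $F$ symmetric.
- **DEDICOM:** the same, with $F$ arbitrary.
- **ParaTuck-2:** $T_k=AD_kFE_kB^\top$, with $F$ of size $R\times S$, and $A,B$ having at least as many rows as columns.
- **ParaTuck-$L$:** $T_k=W_0D_{1k}W_1\cdots D_{Lk}W_L$, with all matrices $R\times R$.

PARAFAC2 is often written $X_k=AD_kB_k^\top$ with $B_k^\top B_k=F$. Setting $T_k=X_kX_k^\top$ gives the form above. For $R\le n$, the matrices $X_k,A,D_k$ determine $B_k$, so our uniqueness theorem covers this form too.

Three kinds of transformation are *trivial*:

- permuting components;
- moving a fixed invertible diagonal matrix between the weights and an adjacent shared factor;
- multiplying the weights of one slice by scalars with product one ($D_k\mapsto -D_k$ in the first two models).

We count decompositions up to trivial transformations. A property holds *generically* if it holds for all factors outside the zero set of a nonzero polynomial, and hence for almost all real factors. Uniqueness is always proved among all complex decompositions of the same size.

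### Previous results

The theorems of Harshman and Lundy [1] give generic uniqueness

- of PARAFAC2 and DEDICOM when $R\le n$ and $K\ge\binom{R+3}{4}$;
- of ParaTuck-2 when $K\ge\binom{R+1}{2}\binom{S+1}{2}$.

For PARAFAC2 with $R=2$, ten Berge and Kiers [2] showed that four slices suffice, and that three suffice if the weights are nonnegative. Simulations [2, 3] suggested that four slices also suffice at higher ranks. This is sometimes quoted as a fact in applied work [4], but had not been proved.

Usevich [5] weakened the side conditions of [1] and gave the first algebraic algorithms, with the same quartic numbers of slices. He reports no significant progress on uniqueness since [1]. Deep ParaTuck decompositions arise from Jacobians of multilayer networks [6]. I know of no earlier uniqueness theorem for $L\ge3$ with all factors unknown.

### New results

**Theorem 1.** Let $2\le R\le n$.

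(a) PARAFAC2 is generically unique if and only if $K\ge4$.

(b) For $K=3$, the generic number of complex decompositions is finite and at least $4^{R-1}$. On a nonempty open set of real factors, there are at least $4^{R-1}$ real decompositions with $F$ positive definite.

(c) For $K=3$ and $R\ge3$, uniqueness fails on a nonempty open set of real factors even if $F$ must be positive definite and the weights positive.

(d) DEDICOM is generically unique if and only if $K\ge3$.

**Theorem 2.** Let $n<R\le\binom n2$ and $c=\binom{n+1}2-R$. PARAFAC2 is generically unique if $K\ge16R^2/c$. It generically has infinitely many decompositions if $K\le R^2/(2c)$.

**Theorem 3.** Let $2\le R\le S$ and $\nu=\lceil S/(R-1)\rceil$.

(a) ParaTuck-2 generically has infinitely many decompositions if $K<1+\frac S{R-1}+\frac R{S-1}$, and in particular if $K\le\nu$.

(b) It is generically unique if $K\ge\nu+3$. For $R=S=2$, read $K\ge6$.

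(c) If $R=S\ge6$, it is generically unique if and only if $K\ge4$.

**Theorem 4.** Let $L\ge3$ and $R\ge2$. ParaTuck-$L$ generically has infinitely many decompositions if $K\le L+1$. It is generically unique if $R\ge L^2-1$ and $K\ge L+3$, and also if $R\ge2L$ and $K\ge2L+2$.

**Theorem 5.** A randomized algorithm computes the generic decomposition in the following cases, using polynomially many arithmetic operations and square roots, and at most two eigendecompositions:

- PARAFAC2 and DEDICOM with $3\le R\le n$ and $K\ge R(3R-1)/2$;
- ParaTuck-2 with $2\le R\le S$, $S\ge3$ and $K\ge(2R-1)(2S-1)$.

At rank ten, the sufficient numbers of slices compare as follows.

| Model | Previous bound | Uniqueness here | Algorithm here |
|---|---|---|---|
| PARAFAC2 | 715 | 4 | 145 |
| DEDICOM | 715 | 3 | 145 |
| ParaTuck-2 | 3025 | 4 | 361 |

**Conventions.** $\mathcal D$ is the space of diagonal matrices, $\mathbf 1$ is the all-ones vector, and $\circ$ is the entrywise product. Quotients of vectors are entrywise. The diagonals of $D_k,E_k$ are $g_k,h_k$, and the columns of $A,B$ are $a_i,b_j$.

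Except in Theorem 2, we may take $A$ and $B$ square. Indeed, wherever we claim uniqueness or finiteness, the columns and rows of the slices span the ranges of $A$ and $B$, so all decompositions share these ranges.

## 2. One more slice

Every model has the form $T_k=f(\theta,u_k)$, where $\theta$ lists the shared factors and $u_k$ the weights. Let $\mu_K$ map $(\theta,u_1,\dots,u_K)$ to the tensor. Let $\mathcal X_\theta$ be the Zariski closure of the image of $f(\theta,\cdot)$.

Call a parameter point *general* if its coordinates are algebraically independent over $\mathbb Q$. The properties we study define constructible sets over $\mathbb Q$, so it suffices to prove them at general points. We repeatedly use that the kernel of a linear system depending rationally on parameters is smallest at general parameters.

The continuous trivial transformations, called *rescalings*, form a connected torus that scales the coordinates. The orbit of a point with no zero coordinate has dimension
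$$\omega=2R,\qquad \omega=2R+2S+K-1,\qquad \omega=2LR+(L-1)(K-1)$$
for PARAFAC2, ParaTuck-2 and ParaTuck-$L$ respectively.

Such an orbit is closed. Every coordinate divides an invariant monomial occurring in an entry of the tensor. The orbit closure therefore stays in the torus of points with no zero coordinate, where orbits are cosets of a closed subgroup.

If the number of parameters minus $\omega$ exceeds the number of free tensor entries, general fibres have dimension greater than $\omega$. There are then infinitely many decompositions. We call this the *parameter count*.

Call a model *$K$-rigid* if $\dim\ker d\mu_K\le\omega$ at some point. The next lemma is in the spirit of the trisecant lemma and of the passage from non-defectivity to identifiability for secant varieties [7].

**Lemma 1.** Suppose the model is $K$-rigid. Take general parameters $(\theta,u)$ with $K'\ge K$ slices, and let $(\theta',u')$ give the same tensor.

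(a) After rescaling, $(\theta',u'_1,\dots,u'_K)$ is general. If $K'=K$, there are finitely many decompositions.

(b) If $K'>K$, then $\mathcal X_{\theta'}=\mathcal X_\theta$.

*Proof.* The fibre of $\mu_K$ over $T=(T_1,\dots,T_K)$ has pure dimension $\omega$. Each irreducible component $C$ is defined over the algebraic closure $\Bbbk$ of $\mathbb Q(T)$ and is invariant under rescaling.

A point of $C$ that is generic over $\Bbbk$ has transcendence degree $\operatorname{trdeg}\mathbb Q(T)+\omega$ over $\mathbb Q$. This equals the number of parameters, so the point is general. Its orbit is closed of dimension $\omega$, and therefore equals $C$. This proves (a).

Each $C$ also has a $\Bbbk$-point, and rescaling does not change $\mathcal X_{\theta'}$. So $\mathcal X_{\theta'}$ is cut out by polynomials over $\Bbbk$. They vanish at $f(\theta,u_{K+1})$. The coordinates of $u_{K+1}$ are algebraically independent over $\Bbbk(\theta)$, so these polynomials vanish on all of $\mathcal X_\theta$. The two varieties are irreducible and, by (a), have the same dimension. Hence they are equal. ∎

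## 3. PARAFAC2 and DEDICOM

For vectors $x,y$ write $xy=(xy^\top+yx^\top)/2$. Squares span the symmetric matrices. Hence general squares are independent modulo a given subspace, as long as their number does not exceed its codimension.

### 3.1 Uniqueness

**Lemma 2.** PARAFAC2 is $3$-rigid if $R\le n$. In the range of Theorem 2, it is $K$-rigid for some $K<16R^2/c$.

*Proof.* Take $A$ general and $F=I$. Restrict to tangent vectors with $\dot F_{ii}=0$ and with $\dot a_i$ in a fixed complement of $\mathbb Ca_i$. This subspace has codimension $2R$. The kernel equations are
$$\sum_i g_{ki}^2\,\dot a_ia_i+\sum_{i<l}g_{ki}g_{kl}\dot F_{il}\,a_ia_l=-\sum_i g_{ki}\dot g_{ki}\,a_i^2. \tag{1}$$
We find weights for which requiring the left sides to lie in $\operatorname{span}\{a_i^2\}$ forces $\dot A=0$ and $\dot F=0$. The same then holds for general weights. Since the $a_i^2$ are independent, (1) then also gives $\dot g_k=0$.

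*Case $R\le n$.* Extend the $a_i$ to a basis, and let $x_{li}$ be the coordinates of $\dot a_i$. By (1), the coordinates along the added basis vectors vanish. For $i<l\le R$, the coefficient of $a_ia_l$ gives
$$x_{li}g_{ki}^2+\dot F_{il}g_{ki}g_{kl}+x_{il}g_{kl}^2=0. \tag{2}$$
Three distinct ratios $g_{ki}/g_{kl}$ force $x_{li}=\dot F_{il}=x_{il}=0$, as required.

*Case $n<R\le\binom n2$.* Here $4\le n\le c<n^2/2$.

First partition the indices into $\lceil R/q\rceil$ groups of size at most $q=\lfloor c/n\rfloor$. For each group $J$, use three slices with weights supported on $J$. Put $V=\operatorname{span}\{a_i:i\in J\}$. The left side of (1) lies in $V\cdot\mathbb C^n$, which has dimension at most $c$. The squares $a_j^2$ with $j\notin J$ are independent modulo this space, so they do not contribute. The argument for (2) now gives $\dot a_i=0$ for $i\in J$.

Next partition the indices into $\lceil R/p\rceil$ groups of size at most $p=\lfloor\sqrt{c/2}\rfloor$. For each union $J$ of two groups, use one slice with weights supported on $J$. We have $|J|\le n$ and $\binom{|J|}2\le c$. So the products $a_ia_l$ with $i<l$ in $J$, together with all $R$ squares, are independent. This gives $\dot F_{il}=0$.

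The number of slices used is at most
$$3(2Rn/c+1)+8R^2/c\le14R^2/c+3<16R^2/c.\qquad ∎$$

**Lemma 3.** Let $\theta=(A,F)$ be general, with $2\le R\le\max\{n,\binom n2\}$.

(a) For $g\ne0$, the matrix $f(\theta,g)$ is nonzero. It has rank one exactly when $g$ has one nonzero entry.

(b) For general $g$, the equality $f(\theta,g')=f(\theta,g)$ implies $g'=\pm g$.

*Proof.* (a) If $g$ has $j\le n$ nonzero entries, the rank is $j$. If $j>n$, the linear map $F\mapsto f(A,F,g)$ is onto the symmetric matrices. The matrices of rank at most one have codimension $\binom n2>R-1$. So for general $F$, no such $[g]\in\mathbb P^{R-1}$ is mapped to one of them.

(b) This is clear for $R\le n$, since $F$ has no zero entries. Otherwise $R\ge3$. Absorbing $g$ into $F$, we must show that for general $F$,
$$A(F-DFD)A^\top=0,\quad D=\operatorname{diag}(t),$$
implies $D=\pm I$.

The vectors $t$ with exactly $j$ entries different from $\pm1$ form a set of dimension $j$. If $D\ne\pm I$, then $t_it_l\ne1$ for some $i\ne l$. The image of $F\mapsto A(F-DFD)A^\top$ then contains $a_ia_l$ and $j$ of the squares. These are independent, as in Lemma 2. So the kernel has codimension greater than $j$, and the union of all these kernels misses a general $F$. ∎

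**Proof of uniqueness in Theorems 1(a) and 2.** By Lemmas 1 and 2, any other decomposition has $\mathcal X_{\theta'}=\mathcal X_\theta$, with $\theta'$ general after rescaling.

By Lemma 3, the quadrics $f(\theta,\cdot)$ have no common nontrivial zero and define a finite birational morphism $\mathbb P^{R-1}\to\mathbb P\mathcal X_\theta$. This morphism is therefore the normalization. The same holds for $\theta'$, so the two morphisms differ by an automorphism of $\mathbb P^{R-1}$. That is, $f(\theta',g)=f(\theta,Gg)$ for an invertible matrix $G$.

By Lemma 3(a), $G$ permutes the coordinate axes. After a trivial transformation, $f(\theta',g)=f(\theta,g)$ identically. The coefficients of $g_i^2$ give $a_i'\parallel a_i$, so we may rescale $A'$ and $F'$ to get $A'=A$. Comparing all coefficients gives $F'=F$. Finally, $g'_k=\pm g_k$ by Lemma 3(b). ∎

### 3.2 Sharpness

The parameter count gives infinitely many decompositions when
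$$K\Big(\tbinom{n+1}2-R\Big)<R(n-1)+\tbinom R2.$$
This completes Theorem 2. With $n=R$, it also covers $K\le2$ in Theorem 1(a).

For $n=R$ and $K=3$ the two sides are equal. So $\mu_3$ is a submersion wherever the kernel of its differential has dimension $2R$.

**Proof of Theorem 1(b).** Finiteness follows from Lemmas 1 and 2.

Take $A=F=I$ and $g_{ki}=\pm i^k$ for $1\le i\le R$ and $1\le k\le3$, with sign $+$ when $k=1$ or $i=1$. These $4^{R-1}$ points give the same tensor. By (2), $\mu_3$ is a submersion at each of them. So every nearby real tensor has a real decomposition near each.

These decompositions are inequivalent. All have $A$ close to $I$, so no permutation is involved. The other trivial transformations preserve $g_{ki}g_{11}/(g_{k1}g_{1i})$, and the signs of these numbers distinguish the points. A nonempty real open set is Zariski dense, so the complex statement follows. ∎

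**Proof of Theorem 1(c).** Let $R=3$ and use weights $I,\ I+\varepsilon x,\ I+\varepsilon y$, with $x,y$ diagonal. The map
$$\Psi_\varepsilon(A,F,x,y)=\big(T_1,\ (T_2-T_1)/\varepsilon,\ (T_3-T_1)/\varepsilon\big)$$
is polynomial in $\varepsilon$, and
$$\Psi_0=\big(AFA^\top,\ A(xF+Fx)A^\top,\ A(yF+Fy)A^\top\big).$$
Put $W=I+\mathbf 1\mathbf 1^\top$, $x=\operatorname{diag}(0,1,0)$ and $y=\operatorname{diag}(0,0,1)$. Then $\Psi_0$ takes the same value at $p=(I,W^{-1},x,y)$ and at $p'=(W^{-1},W,x,y)$.

To see that $\Psi_0$ is a submersion at $p$, we show that its differential is injective on the 18-dimensional space where $\dot A$ has zero diagonal. A kernel vector satisfies
$$[\dot A,x]+\dot x=S_1W,\qquad[\dot A,y]+\dot y=S_2W$$
with $S_1,S_2$ skew. So $S_2W$, $S_1W$ and $(S_1+S_2)W$ vanish at the two off-diagonal positions indexed by $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$ respectively.

In the coordinates $(S_{23},S_{31},S_{12})$, this makes $S_2$, $S_1$ and $S_1+S_2$ multiples of $(2,2,1)$, $(2,1,2)$ and $(1,2,2)$. These vectors are independent. Hence $S_1=S_2=0$, and the kernel vector is zero.

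For small $\varepsilon>0$, the implicit function theorem gives $p_\varepsilon$ near $p$ with $\Psi_\varepsilon(p_\varepsilon)=\Psi_\varepsilon(p')$. These are two inequivalent positive decompositions of one tensor. Since $\mu_3$ is a submersion at the first, non-uniqueness persists in a neighbourhood of the second.

To increase $R$ by one, replace $A,F$ by $A\oplus1,F\oplus1$ in both decompositions, and append weights $w_1,w_2,w_3>0$. The differential of the new diagonal entries is onto. That of the new off-diagonal columns is
$$(\alpha,\beta,\varphi)\mapsto(w_k^2\alpha+T_k\beta+w_kAD_k\varphi)_{k=1,2,3}.$$
After the third component is divided by $w_3^2$, this map has an invertible limit as $w\to(0,1,\infty)$. So the submersion property is preserved for suitable $w$. ∎

### 3.3 Proof of Theorem 1(d)

Write $T_k=M_k+N_k$ with $M_k$ symmetric and $N_k$ skew. Put $P_k=AD_kD_1^{-1}A^{-1}$, so that $T_k=P_kT_1P_k^\top$.

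Let $K\ge3$. It suffices to determine the columns of $A$ up to scale and order. Normalizing $D_1=I$ then determines $F$, and entrywise division determines each $g_kg_k^\top$.

Suppose $R\ge3$. The slices $M_1,M_2,M_3$ form a general PARAFAC2 tensor. By the proof of Lemma 1, the matrix $P_2'$ of any other decomposition is algebraic over $\mathbb Q(M_1,M_2,M_3)$. We also have $P_2'N_1P_2'^\top=P_2N_1P_2^\top$.

The free entries of $N_1$ are algebraically independent over the field generated by $P_2$ and the $M_k$. Hence $\Lambda^2P_2'=\Lambda^2P_2$, which gives $P_2'=\pm P_2$ since $R\ge3$. The eigenvectors of $P_2$ are the columns of $A$.

Suppose $R=2$. Consider the linear form $M\mapsto(A^{-1}MA^{-\top})_{12}$ on symmetric matrices. Its values on the basis $M_1,M_2,M_3$ are proportional to $(\det D_k)_k$, and hence to $((N_k)_{12})_k$. So the tensor determines this form up to scale. The form is the symmetric product of the two rows of $A^{-1}$, so it determines those rows up to scale and order.

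Now let $K=2$. The nonzero matrix $Z=N_1M_1^{-1}$ satisfies $ZT_1+T_1Z^\top=0$. Thus $T_2=PT_1P^\top$ for every $P=P_2e^{tZ}$. For small $t$, diagonalizing $P$ gives a decomposition. Trivial transformations preserve $\pm P$, so there are infinitely many decompositions. For $K=1$, any invertible $A$ will do. ∎

## 4. Rigidity of ParaTuck models and proof of Theorem 3

We use one elementary degeneration.

**(★)** If $v_i=\mathbf 1+i\,t\,e_{a(i)}$ for $i=1,2,\dots$, then for $l\ne i$ the line spanned by $v_i/v_l-\mathbf 1$ tends to $\mathbb Ce_{a(i)}$ as $t\to\infty$.

This holds whether or not $a(i)=a(l)$. In this section the slices are numbered $0,\dots,K-1$.

### 4.1 Square models of any depth

**Lemma 4.** ParaTuck-$L$ is $K$-rigid if $L\ge2$, $K\ge L+2$ and $R\ge(L-1)\big\lceil\frac{K-1}{K-1-L}\big\rceil$.

*Proof.* Take $W_\ell=I+\varepsilon N_\ell$, where $N_\ell$ has zero diagonal and $N_0=N_L=0$. Write tangent vectors as
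$$\dot W_\ell=\varepsilon X_\ell,\qquad \dot D_{\ell k}=(\Delta_{\ell k}-\Delta_{\ell-1,k})D_{\ell k},\qquad\Delta_{0k}=0,\quad\Delta_{Lk}=\varepsilon\Gamma_k,$$
with $\Delta_{\ell k}$ and $\Gamma_k$ diagonal. Let $\delta_i^\ell,p_i^\ell\in\mathbb C^K$ collect the $i$-th diagonal entries of $\Delta_{\ell k}$ and of $D_{1k}\cdots D_{\ell k}$ over all slices, with $p_i^0=\mathbf 1$.

Impose the following *gauge*, which has codimension $\omega$. Every $X_\ell$ has zero diagonal. For $0<\ell<L$, we have $\delta_1^\ell=0$, and coordinate $0$ of every $\delta_i^\ell$ vanishes.

The differential divided by $\varepsilon$ is polynomial in $\varepsilon$, so it suffices to prove injectivity at $\varepsilon=0$. There the diagonal entries give $\Gamma_k=0$, and the entry $(i,l)$ with $i\ne l$ gives
$$\sum_{\ell=0}^L\frac{p_i^\ell}{p_l^\ell}\circ\Big((X_\ell)_{il}\mathbf 1+(N_\ell)_{il}(\delta_i^\ell-\delta_l^\ell)\Big)=0. \tag{3}$$

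Choose disjoint sets $H_1,\dots,H_{L-1}$ of $\lceil\frac{K-1}{K-1-L}\rceil$ indices each. For $l\ne i$, set $(N_\ell)_{il}=1$ if $i\in H_\ell$, and $0$ otherwise.

Fix $0<\ell<L$ and put $q_i^m=p_i^m/p_i^\ell$ for the $L$ values $m\ne\ell$. These vectors can be prescribed freely, provided their entries are nonzero. For $i\in H_\ell$, equation (3) implies
$$\delta_i^\ell-\delta_l^\ell\in\operatorname{span}\{\mathbf 1,\ q_i^m/q_l^m\ (m\ne\ell)\}. \tag{4}$$

Cover $\{1,\dots,K-1\}$ by sets $C_i$ ($i\in H_\ell$) of size $K-1-L$. Specialize every $q_i^m$ to the form $\mathbf 1+i\,t\,e_a$. For $i\in H_\ell$, let $a$ run through $\{1,\dots,K-1\}\setminus C_i$ as $m$ varies. For other $i$, choose $a$ arbitrarily.

By (★), the span in (4) tends to the space of vectors that are constant on $C_i\cup\{0\}$. In the limit, (4) says that all $\delta_l^\ell$ agree on each $C_i$, so they all equal $\delta_1^\ell=0$.

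Having only the zero solution is an open condition on these spans. So (4) forces $\delta^\ell=0$ for general weights, and this holds for every $\ell$. The $L+1$ vectors $p_i^\ell/p_l^\ell$ are independent, so (3) then gives $X_\ell=0$. ∎

### 4.2 Rectangular ParaTuck-2

**Lemma 5.** ParaTuck-2 is $(\nu+2)$-rigid if $2\le R\le S$ and $S\ge3$. It is $5$-rigid if $R=S=2$.

*Proof.* The case $R=S\ge3$ is Lemma 4 with $L=2$ and $K=4$.

In the other cases take $A=B=I$. Write $\dot A=X$, $\dot B^\top=Y$, $\dot D_k=D_k\Delta_k$ and $\dot E_k=\Gamma_kE_k$. Require that $X,Y$ have zero diagonal, that $\Delta_0=0$ and $\Gamma_0=0$, and that $(\Delta_k)_{11}=0$. These conditions have codimension $\omega$. The kernel equations are
$$(D_k^{-1}XD_k+\Delta_k)F+F(E_kYE_k^{-1}+\Gamma_k)+\dot F=0. \tag{5}$$

Take $E_0=I$ and $D_0=\dots=D_\nu=I$. Let column $s$ of $F$ be $(1,f_s)$ with $f_s\in\mathbb C^{R-1}$. Let $\eta_s\in\mathbb C^\nu$ collect the entries $(E_k)_{ss}$ for $1\le k\le\nu$.

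Subtract equation $0$ from equations $1,\dots,\nu$, divide entry $(i,j)$ by $F_{ij}$, and subtract the first row from the other rows. For every $j$ this gives
$$\delta+\sum_{s\ne j}Y_{sj}\,(f_s/f_j-\mathbf 1)\otimes(\eta_s/\eta_j-\mathbf 1)=0, \tag{6}$$
where $\delta\in\mathbb C^{R-1}\otimes\mathbb C^\nu$ collects the entries $(\Delta_k)_{ii}$ with $i\ge2$.

Since $S\le(R-1)\nu$, we can assign distinct cells $(a(s),b(s))$ of this array to the indices $s$. Put $f_s=\mathbf 1+s\,t\,e_{a(s)}$ and $\eta_s=\mathbf 1+s\,t\,e_{b(s)}$. By (★), after rescaling the unknowns, (6) tends to
$$\delta+\sum_{s\ne j}Y_{sj}\,e_{a(s)}\otimes e_{b(s)}=0.$$
Equation $j$ shows that $\delta$ vanishes at the cell of $j$ and at all unassigned cells. So $\delta=0$, and then $Y=0$. The same therefore holds for general $f_s,\eta_s$.

If $S>R$, take one more slice, with $E=I$ and $D$ general. By (5), every column of $F$ is an eigenvector of $D^{-1}XD-X+\Delta$. A matrix with $R+1$ eigenvectors in general position is scalar, so $X=0$. If $R=S=2$, two more slices give $X=0$ by the transpose of the argument for $Y$.

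With $X=Y=0$, equation (5) gives $\dot F=0$ and $\Delta_kF+F\Gamma_k=0$. Since $F$ has no zero entries and $(\Delta_k)_{11}=0$, all $\Delta_k$ and $\Gamma_k$ vanish. ∎

**Proof of Theorem 3(a) and (b).** Part (a) is the parameter count.

For (b), Lemmas 1 and 5 give $\mathcal X_{\theta'}=\mathcal X_\theta$ with $\theta'$ general. Here $\mathcal X_\theta=\{A(F\circ gh^\top)B^\top\}$. No entry and no $2\times2$ minor of $F$ vanishes. So the matrices of rank at most one in $\mathcal X_\theta$ form the union of the linear spaces $a_i\otimes\mathbb C^S$ and $\mathbb C^R\otimes b_j$.

These spaces determine the columns of $A$ and $B$ up to scale and order. Normalizing $D_0=I$ and $E_0=I$ then determines $F$, and entrywise division determines each $g_kh_k^\top$. ∎

### 4.3 Proof of Theorem 3(c)

Only uniqueness for $K=4$ remains. We recover the factors from a tangent space, as is done for the canonical polyadic decomposition in [8].

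A general tensor $T$ is a smooth point of the closure of the image of $\mu_4$, with tangent space $\mathcal T=\operatorname{im}d\mu_4$. Define
$$\mathfrak a=\{Z:\ (\lambda_kZT_k)_k\in\mathcal T\ \text{ for all }\lambda\in\mathbb C^4\}.$$
For any decomposition of $T$, varying the weights $D'_k$ shows that $A'\mathcal DA'^{-1}\subseteq\mathfrak a$. We prove that $\mathfrak a=A\mathcal DA^{-1}$. This determines the columns of $A$ up to scale and order. Transposition does the same for $B$, and uniqueness follows as above.

Take $A=B=I$. Consider the linear system $d\mu_4(v(\lambda))=(\lambda_kZT_k)_k$. The unknowns are a matrix $Z$ with zero diagonal and a linear map $v$ into the gauge subspace of Lemma 4. It suffices to find parameters for which the system has only the zero solution. The case $Z=0$ then also shows that the gauge subspace maps onto $\mathcal T$.

Use the setup of Lemma 4 with $L=2$ and $N_1=\mathbf 1\mathbf 1^\top-I$, and replace $Z$ by $\varepsilon Z$. Put $q_i=p_i^0/p_i^1$, $q_i'=p_i^2/p_i^1$ and $\delta_i=\delta_i^1$. At $\varepsilon=0$ we get $\Gamma_k=0$ and
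$$(X_0)_{il}\frac{q_i}{q_l}+(X_1)_{il}\mathbf 1+(X_2)_{il}\frac{q_i'}{q_l'}+\delta_i-\delta_l=Z_{il}\,\lambda\circ\frac{q_i}{q_l}. \tag{7}$$
Here the $X_\ell$ and $\delta_i$ are linear in $\lambda$.

Choose any six indices, and label them by the six ordered pairs of distinct elements of $\{1,2,3\}$. If $i$ has label $(a,b)$, let $c$ be the third element, and specialize
$$q_i=(1,a,a,a)+i\,t\,e_a,\qquad q_i'=\mathbf 1+i\,t\,e_b.$$
As $t\to\infty$, the span of $\mathbf 1,\ q_i/q_l,\ q_i'/q_l'$ tends to the span of $\mathbf 1,e_a,e_b$. So a suitably scaled normal vector tends to $e_c-e_0$.

Pair (7) with this normal vector. On the right we may replace $\lambda$ by $\lambda-\lambda_a\mathbf 1$, which removes the only unbounded coordinate. The limit is
$$(\delta_i-\delta_l)_c=Z_{il}\varphi_{il},\qquad\varphi_{il}=\rho\lambda_c+(1-\rho)\lambda_a-\lambda_0, \tag{8}$$
where $\rho=1$, $a/b$ or $0$ according as the label of $l$ begins with $a$, $b$ or $c$.

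Let $i'$ have label $(b,a)$. All the forms $\varphi$ are nonzero. The form $\varphi_{il}$ never involves $\lambda_b$, and it involves $\lambda_a$ unless the label of $l$ begins with $a$. The same holds for $\varphi_{i'l}$ with $a$ and $b$ exchanged.

Adding (8) for $(i,i')$ and for $(i',i)$ therefore gives $Z_{ii'}=Z_{i'i}=0$, and so $(\delta_i)_c=(\delta_{i'})_c$. For every other $l$, it follows that $Z_{il}\varphi_{il}=Z_{i'l}\varphi_{i'l}$. These two forms are independent, so $Z_{il}=Z_{i'l}=0$ and $(\delta_l)_c=(\delta_i)_c$.

Letting $c$ run through $1,2,3$ shows that $Z$ and all differences $\delta_i-\delta_l$ vanish on the six indices. By openness, this holds for general weights and every choice of six indices. So $Z=0$ and $\delta=0$, and (7) gives $X_\ell=0$. ∎

## 5. Deep ParaTuck

**Lemma 6.** Let $2\le L\le R-2$, and let $U_1,\dots,U_L$ be general $R\times R$ matrices. Every rank-one matrix in $\sum_\ell U_\ell\mathcal DU_\ell^{-1}$ is a multiple of one of the projectors $P_{\ell i}=U_\ell e_ie_i^\top U_\ell^{-1}$.

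*Proof.* Let $Z=\sum Z_\ell$ have rank one, with $Z_\ell\in U_\ell\mathcal DU_\ell^{-1}$. Let $p\ge2$ be the largest number of distinct eigenvalues of a summand. Take any $Z_\ell$ attaining it, and let $o$ be the dimension of its conjugacy class. Then
$$o\ge R^2-(R-p+1)^2-(p-1)=(p-1)(2R-p).$$

Let $\mathcal Y$ be the set of sums of a matrix of rank at most one and matrices in $U_m\mathcal DU_m^{-1}$ ($m\ne\ell$) with at most $p$ distinct eigenvalues each. This set does not depend on $U_\ell$. It contains every $\alpha Z_\ell+\beta I$, and its dimension is at most $2R+(L-1)(p-1)$.

Consider the pairs $(U,Y)$ such that $Y\in\mathcal Y$ has a conjugacy class of dimension $o$ and $U^{-1}YU$ is diagonal. Projecting to $Y$ shows that this set has dimension at most $\dim\mathcal Y+R^2-o$. Its fibre over the general point $U_\ell$ has dimension at least $2$, so the set has dimension at least $R^2+2$. Therefore
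$$o+2\le2R+(R-3)(p-1). \tag{9}$$

This implies $(p-1)(R+3-p)\le2R-2$. That inequality fails at $p=3$ and at $p=R$, and by concavity it fails in between. So $p=2$, and (9) gives $o\le3R-5$.

If both eigenvalue multiplicities were at least two, we would have $o\ge4R-8>3R-5$. So each $Z_\ell$ is a scalar matrix plus a multiple of one projector:
$$Z=\beta I+\sum_\ell\alpha_\ell P_{\ell,i_\ell}.$$
If $\beta\ne0$, the rank is at least $R-L\ge2$. So $\beta=0$. Since the $U_\ell$ are general, the rank is then the number of nonzero $\alpha_\ell$. ∎

**Proof of Theorem 4.** The number of parameters minus $\omega$, minus $KR^2$, is affine in $K$. It equals $LR(R-1)$ at $K=1$ and $L(L-1)(R-1)$ at $K=L+1$. So the parameter count proves the first claim.

In the two uniqueness ranges, Lemma 4 gives $(L+2)$-rigidity and $(2L+1)$-rigidity respectively. Also $L\le R-2$ in both. By Lemma 1, any other decomposition has $\mathcal X_{\theta'}=\mathcal X_\theta$. All its factors are invertible, because the slices are.

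Put $U_{\ell k}=W_0D_{1k}\cdots D_{\ell-1,k}W_{\ell-1}$, and let $P^k_{\ell i}$ be the associated projectors. The tangent space of $\mathcal X_\theta$ at $T_k$ is spanned by the matrices $P^k_{\ell i}T_k$, and it contains the matrices $P'^k_{\ell i}T_k$. By Lemma 6, each primed projector equals an unprimed one. For fixed $k$ the primed projectors are distinct, by Lemma 1(a) with slice $k$ placed first.

We show by induction on $\ell$ that, after permuting the components of layer $\ell$, we have $P'^k_{\ell i}=P^k_{\ell i}$ for all $k$ and $i$.

*Base case.* For $m>1$, the projector $P^k_{mj}$ is a nonconstant function of $D_{1k}$. By algebraic independence, it differs from every projector of another slice. But $P'^k_{1i}$ does not depend on $k$. It must therefore equal a fixed projector of layer $1$.

*Inductive step.* Suppose layers $1,\dots,\ell$ are matched. Then $P'^k_{\ell+1,i}=P^k_{mj}$ with $m>\ell$, where $m$ and $j$ may depend on $k$. We have
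$$\operatorname{tr}(P^k_{\ell1}P^k_{mj})=V_{1j}(V^{-1})_{j1},\qquad V=W_\ell D_{\ell+1,k}\cdots W_{m-1}.$$
If $m=\ell+1$, then $V=W_\ell$, and these traces are independent of $k$ and distinct for distinct $j$.

If $m>\ell+1$, the trace has the form $(\sum_s\alpha_sd_s)(\sum_s\beta_s/d_s)$ in the entries $d_s$ of $D_{\ell+1,k}$, with all $\alpha_s,\beta_s\ne0$. It is nonconstant, so it differs from all such traces for other slices.

The primed trace $\operatorname{tr}(P'^k_{\ell1}P'^k_{\ell+1,i})$ does not depend on $k$. Hence $m=\ell+1$, and $j$ does not depend on $k$. This completes the induction.

Thus $U'_{\ell k}=U_{\ell k}\Lambda_{\ell k}$ with $\Lambda_{\ell k}$ diagonal. Setting $\Lambda_{L+1,k}=I$, we obtain
$$D'_{\ell k}W'_\ell=\Lambda_{\ell k}^{-1}D_{\ell k}W_\ell\Lambda_{\ell+1,k}\qquad(1\le\ell\le L).$$
We may therefore rescale so that $W'_\ell=W_\ell$ for all $\ell$. Then $\Lambda_{1k}=I$. Since $W_\ell$ has no zero entries, the displayed equation makes every $\Lambda_{\ell k}$ scalar. So the weights of each slice differ by scalars with product one. ∎

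## 6. The algorithm

The algorithms of [5] interpolate the quadrics through the slices, and each slice supplies one linear condition. We instead interpolate matrix-valued relations, for which each slice supplies quadratically many conditions. The diagonalization in step 3 is the classical one used for the canonical polyadic decomposition.

First compress the tensor so that $A$ and $B$ are square. For DEDICOM, apply steps 1–3 to the symmetric parts of the slices.

1. Compute the linear space $\mathcal L$ of tuples $(\Sigma_1,\dots,\Sigma_K)$ of symmetric $R\times R$ matrices such that
$$\textstyle\sum_kc_kT_k=0\quad\Longrightarrow\quad\sum_kc_k\Sigma_kT_k=0.$$
2. Let $\mathcal W_{kl}$ be the image of $\mathcal L$ under $\Sigma_k-\Sigma_l$. Compute $\mathcal W=\mathcal W_{12}\cap\mathcal W_{13}\cap\mathcal W_{23}$.
3. Choose random $W,W'\in\mathcal W$. Take the eigenvectors of $W^{-1}W'$ as the columns of $A$.
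4. For ParaTuck-2, let $u_k^\top,v_k^\top$ be the first two rows of $A^{-1}T_k$. Find $P\ne0$ with $Pu_k\in\mathbb Cv_k$ for all $k$. Take its eigenvectors as the columns of $B$.
5. Remove the outer factors from the slices. Take the first resulting slice as $F$. Divide the others entrywise by $F$, and factor the resulting rank-one matrices to get the weights.

All the linear systems have polynomial size. Removing the outer factors replaces $\Sigma_k$ by $A^\top\Sigma_kA$, so we may analyse $\mathcal L$ with $A=B=I$.

**Lemma 7.** Under the hypotheses of Theorem 5, with $A=B=I$, the space $\mathcal L$ consists of the tuples
$$\Sigma_k=\Sigma+\operatorname{diag}\big(\ell_i(g_k)/g_{ki}\big)_i+q(g_k)T_k^{-1}. \tag{10}$$
Here $\Sigma$ is symmetric with zero diagonal, the $\ell_i$ are linear forms, and $q$ is a quadratic form. The last term is present only for PARAFAC2.

*Proof.* A tuple lies in $\mathcal L$ exactly when $\Sigma_kT_k$ is a fixed linear function of $T_k$. Since $F$ has no zero entries, such a function is the same as a matrix $Q$ of quadratic forms in $g$ (PARAFAC2) or of bilinear forms in $g,h$ (ParaTuck-2). Each tuple (10) has this property.

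Conversely, every tuple in $\mathcal L$ gives an element of
$$\mathcal Q=\{Q:\ T^\top Q\text{ is symmetric at each of the }K\text{ slices}\}.$$
It suffices to show, for one choice of parameters, that $\dim\mathcal Q$ is at most the dimension of the family of matrices $Q$ given by (10).

*PARAFAC2.* That family has dimension $\binom R2+R^2+\binom{R+1}2=2R^2$. Indeed, suppose the expression (10) vanishes identically in $g$. Its off-diagonal entries make $q$ a multiple of $g_ig_l$ for all $i\ne l$. Since $R\ge3$, we get $q=0$, and the other terms vanish too.

Fix $j\ne s$. The quartics in the ideal $(g_j,g_s)^2$ form a space of dimension
$$3\tbinom{R-1}2+4(R-2)+5=R(3R-1)/2\le K.$$
So any such quartic that vanishes at the general points $g_1,\dots,g_K$ is zero. (In the rest of this proof, subscripts on $g$ and $h$ denote coordinates.)

Take $F=I+\varepsilon(\mathbf 1\mathbf 1^\top-I)$. The solution space over $\mathbb C(\varepsilon)$ has a basis of polynomials $Q=Q^0+\varepsilon Q^1+\cdots$ with independent constant terms. We bound the dimension of the space of possible $Q^0$.

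At order zero, $g_j^2Q^0_{js}=g_s^2Q^0_{sj}$ at the $K$ points, and hence identically. So $Q^0_{js}=\sigma_{js}g_s^2$ with $\sigma_{js}=\sigma_{sj}$.

At order one, the quartic
$$g_j^2Q^1_{js}-g_s^2Q^1_{sj}+g_j\sum_{l\ne j}g_lQ^0_{ls}-g_s\sum_{l\ne s}g_lQ^0_{lj}$$
vanishes at the $K$ points. By the order-zero result it lies in $(g_j,g_s)^2$, so it is zero. Reducing modulo $(g_j^2,g_s^2)$ gives $Q^0_{ss}-Q^0_{jj}\in(g_j,g_s)$.

Thus the coefficient of $g_ag_b$ in $Q^0_{ss}$ is the same for all $s\notin\{a,b\}$. This leaves three free coefficients when $a\ne b$ and two when $a=b$. Including the $\sigma_{js}$, the dimension is at most $\binom R2+3\binom R2+2R=2R^2$.

*ParaTuck-2.* Keep $F$ general, with columns $f_j$. Specialize $(2R-1)(2S-1)$ of the weight pairs to a grid $\mathcal G\times\mathcal H$, where $\mathcal G$ consists of $2R-1$ general points and $\mathcal H$ of $2S-1$ general points.

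The quadratic forms in an ideal $(g_i,g_l)$ form a space of dimension $2R-1$, so any that vanishes on $\mathcal G$ is zero. The same holds for $(h_j,h_s)$ and $\mathcal H$.

Write column $j$ of $Q$ as $Q_j=\sum_ph_pN_{jp}g$, with $R\times R$ matrices $N_{jp}$. The symmetry condition is
$$h_sf_s^\top(g\circ Q_j)=h_jf_j^\top(g\circ Q_s).$$
For each $g\in\mathcal G$ it therefore holds identically in $h$. Setting $h_j=0$ shows that, for $p\ne j$, the vector $g\circ N_{jp}g$ is orthogonal to every $f_s$ with $s\ne j$.

If $S>R$, these $f_s$ span $\mathbb C^R$, so $N_{jp}=0$. If $S=R\ge3$, the vector is a multiple of row $j$ of $F^{-1}$, which we call $w$. The quadratic forms $g_i(N_{jp}g)_i/w_i$, for $i=1,\dots,R$, then agree on $\mathcal G$, and hence identically. Their common value is divisible by three different variables, so again $N_{jp}=0$.

Thus $Q=Y(g)\operatorname{diag}(h)$ with $Y$ linear, and $F^\top\operatorname{diag}(g)Y(g)$ is symmetric on $\mathcal G$. Applying this matrix to $\ker F$ shows that $Y(g)$ vanishes on $\ker F$. So $Y(g)=M(g)F$ with $M$ linear.

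The symmetry condition becomes $g_iM_{il}(g)=g_lM_{li}(g)$ on $\mathcal G$, and hence identically. So $M_{il}=\sigma_{il}g_l$ for $i\ne l$, with $\sigma$ symmetric. This is exactly the family (10). ∎

**Proof of Theorem 5.** With $A=B=I$, Lemma 7 gives $\mathcal W_{kl}=\mathcal D$ for ParaTuck-2. For PARAFAC2 it gives
$$\mathcal D\subseteq\mathcal W_{kl}\subseteq\mathcal D+\operatorname{span}(T_k^{-1},T_l^{-1}).$$
The matrices $T_1^{-1},T_2^{-1},T_3^{-1}$ are independent modulo $\mathcal D$ when $R\ge3$. So $\mathcal W=\mathcal D$ in both cases.

In the original coordinates, $\mathcal W=A^{-\top}\mathcal DA^{-1}$. Thus $W^{-1}W'$ lies in $A\mathcal DA^{-1}$ and almost surely has distinct eigenvalues. This justifies step 3.

In step 4, $P_0=B\operatorname{diag}(F_{2j}/F_{1j})B^{-1}$ is a solution with distinct eigenvalues. For any solution $P$, the matrix $P_0^{-1}P$ has the $K>S$ vectors $u_k$ as eigenvectors. They are in general position, so $P$ is a multiple of $P_0$. Step 5 is immediate. ∎

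## 7. What remains open

Our theorems are generic and concern exact decompositions. Unlike [1, 5], they do not give explicit rank conditions on the factors. The threshold for general ParaTuck-2 formats is determined only to within two slices, and that for ParaTuck-$L$ with $R\ge L^2-1$ to within one. It also remains open whether a polynomial-time algorithm exists for a bounded number of slices.
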